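# Is Close to Substitutes Easy? Robust Welfare Maximization with Demand Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Welfare maximization is tractable for gross substitutes valuations, but the standard algorithms for it are fragile. Roughgarden, Talgam-Cohen and Vondrák asked whether demand queries suffice to find a $(1-O(\epsilon))$-approximately optimal allocation when the valuations are only pointwise within a factor $1+\epsilon$ of gross substitutes. We answer this question affirmatively up to a polylogarithmic factor. Our polynomial-time algorithm obtains a $1-O(\epsilon\log^{13}(1/\epsilon))$ fraction of the optimal welfare, for any number of players and items, and without assuming that the valuations are submodular. A loss of $\Omega(\epsilon)$ is unavoidable. To our knowledge, no guarantee tending to $1$ as $\epsilon\to0$ was known for this class. The algorithm rounds the configuration LP by a short random walk, whose steps it learns from prices.

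## 1 Introduction

A combinatorial auction divides $m$ items among $n$ players so as to maximize the sum of their values. If the valuations are gross substitutes, an optimal allocation can be found efficiently [KC82, Mur03, NS06]. If they are merely submodular, a constant fraction of the welfare is out of reach even with demand queries [DV13]. Real valuations rarely satisfy gross substitutes exactly. The relevance of the theory therefore rests on the expectation that a market which is close to substitutes is almost as easy.

Roughgarden, Talgam-Cohen and Vondrák [RTV17] tested this expectation on valuations that are pointwise within a factor $1+\epsilon$ of gross substitutes. They showed that it fails for value queries, and gave counterexamples for the Kelso–Crawford auction and for cycle canceling. With demand queries, they could estimate the optimal *value* to within $1+\epsilon$. For finding an *allocation*, their general guarantee was $1-1/e-\epsilon$, which holds for all valuations close to XOS. They listed a $(1-O(\epsilon))$-approximation among the main open problems of the area.

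*This paper shows that, given demand queries, closeness to gross substitutes is enough to find a nearly optimal allocation, with a loss that is nearly linear in the distance.*

### 1.1 Our Results

Our main result (Theorem 1) is a randomized polynomial-time algorithm with approximation ratio
$$1-O\big(\epsilon\log^{13}(1/\epsilon)\big).$$
The constant is absolute, so the guarantee does not deteriorate as the market grows. It covers all gross substitutes valuations and all monotone perturbations of them, including perturbations that create complementarities.

A simple reduction shows that the ratio $1-\epsilon/8$ requires exponentially many queries (Proposition 1). The best achievable loss is thus $\epsilon$, up to a factor polylogarithmic in $1/\epsilon$. We do not remove this factor, so the literal $1-O(\epsilon)$ bound remains open. We have not optimized the exponent.

The proof rests on two structural results that may be useful elsewhere. The first concerns networks: any set of arcs, none of which dominates a cut, can simultaneously carry Gaussian flow of nearly full magnitude. The second says that the exchanges available to gross substitutes players can be summarized by a single network, for the purposes of any given family of price tests. Both lose only factors that are independent of the dimension.

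### 1.2 Related Work and Organization

*Welfare maximization.* The configuration LP can be solved with demand queries and is integral for gross substitutes [NS06]. Feige's rounding [Fei09] gives $1-1/e$ for XOS valuations. It is oblivious, meaning that it does not consult the valuations, and this is why it survives perturbations. Oblivious rounding loses a constant factor even for exact gross substitutes [FFT16], so our rounding has to keep querying.

*Welfare maximization under deviations.* The closest work is [RTV17], which obtains near-optimal guarantees for restricted subclasses, such as valuations close to linear. Hassidim and Singer [HS17] study submodular maximization with erroneous value oracles. Oki and Sakaue [OS24] show that greedy maximization of a single gross substitutes function tolerates local errors additively. In our setting, each such error can be an $\epsilon$ fraction of the whole welfare.

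*Techniques.* Rounding by Gaussian walks follows [LM15, Ban19], where the constraints are known to the algorithm. Learning a network from dual certificates is in the spirit of the cut-matching game [KRV09]. The weights in Appendix B resemble those of precision sampling [AKO11]. Appendix C uses a truncated form of the localization of electrical flows, a phenomenon discovered by Schild, Rao and Srivastava [SRS18]. Our proof of that form adapts the entropy argument of Gurel-Gurevich, Nachmias and Sachdeva [GNS26]. The extrapolation used there is reminiscent of Pisier's bound on the Rademacher projection (see [Pis86]).

**Organization.** Section 2 contains the preliminaries, and Section 3 the lower bound. Section 4 presents the algorithm and its analysis, and Section 5 lists open questions. The proofs of three lemmas are in Appendices A–C.

## 2 Preliminaries

**Model and Notation.** Valuations are nonnegative and monotone, but need not vanish on the empty set. A valuation $v_i$ is *gross substitutes* if, whenever some prices rise, every previously demanded bundle has a demanded successor that keeps all its items with unchanged prices. A valuation $\tilde v_i$ is *$\epsilon$-close* to $v_i$ if $v_i\le\tilde v_i\le(1+\epsilon)v_i$. The algorithm is given $\epsilon$, and demand and value oracles for the $\tilde v_i$. It has no access to the gross substitutes valuations $v_i$.

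We work with player–item *pairs* $e=(i,j)$. A set $S$ of pairs gives player $i$ a bundle $S_i$. We put $v(S)=\sum_iv_i(S_i)$, and define $\tilde v$ likewise. We write $1_e$ for a unit vector, $|\cdot|$ for the Euclidean norm, and $\|t\|_{\mathbb Z}$ for the distance from $t$ to the integers. Convex programs are solved, and Gaussians are sampled, to negligible error, which we suppress.

**Fractional Allocations and Prices.** A *fractional allocation* is a vector $y\ge0$ with $\sum_iy_{ij}\le1$ for all $j$. It is *full* if equality holds for every item under consideration. The concave closure $v^+(y)$ is the maximum of $\mathbb E\,v(S)$ over random sets $S$ with marginals $y$. The configuration LP has value $\mathrm{LP}=\max_y\tilde v^+(y)\ge\mathrm{OPT}$.

For prices $q$ on pairs, define
$$u(q)=\max_S\,\big(v(S)-q(S)\big),\qquad \operatorname{gap}_y(q)=u(q)+\langle q,y\rangle-v^+(y)\ \ge 0 .$$
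The gap measures how far $y$ is from being demanded at prices $q$. The analogous function $\tilde u$, and a subgradient of it, can be computed with one demand query and one value query per player.

**Gross Substitutes.** We use two standard properties [GS99, FY03, Mur03]. Both persist if we fix a set of pairs as allocated and restrict attention to some of the others.

- **(F1)** The function $v$ is submodular. Consequently, if a random subset of $S$ retains each element with probability at least $1-\rho$, its expected value is at least $(1-\rho)v(S)$. Also, $v^+$ is monotone and $|v^+(x)-v^+(y)|\le\sum_ev(e\mid\emptyset)|x_e-y_e|$.
- **(F2)** For any real prices, the convex hull of the sets maximizing $v(S)-q(S)$ is a generalized polymatroid. In particular, each of its edges is parallel to some $1_a$ or $1_a-1_b$.

## 3 A Cautionary Tale

Some loss is necessary, because a hard problem can be hidden inside the perturbation. The construction is that of Nisan and Segal [NS06].

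**Proposition 1.** *Let $0<\epsilon\le1$. Achieving expected ratio $1-\epsilon/8$ requires $2^{\Omega(m)}$ queries, even for two players whose valuations are $\epsilon$-close to linear.*

*Proof.* Let $\mathcal A,\mathcal B$ be families of bundles of size $m/2$. Let $\tilde v_1(S)=1+\epsilon$ if $|S|>m/2$ or $S\in\mathcal A$. Let $\tilde v_2(S)=1+\epsilon$ if $|S|>m/2$ or the complement of $S$ is in $\mathcal B$. All other values are $1$, so both valuations are $\epsilon$-close to a constant.

Welfare $2+2\epsilon$ is attainable exactly when $\mathcal A\cap\mathcal B\neq\emptyset$. In that case, every suboptimal allocation loses at least an $\epsilon/4$ fraction, so the algorithm finds an optimal one with probability at least $1/2$. Each query is answered with $O(m)$ bits, while set disjointness requires $\Omega\big(\binom m{m/2}\big)$ bits [Raz92]. ∎

## 4 A Positive Result for All Gross Substitutes

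**Theorem 1.** *There is a randomized algorithm that, given demand and value oracles for valuations $\epsilon$-close to gross substitutes, finds an allocation with expected welfare at least*
$$\big(1-O(\epsilon\log^{13}(1/\epsilon))\big)\,\mathrm{OPT}.$$
*Its running time is polynomial in $n$, $m$, $1/\epsilon$ and the bit length of the values.*

We may assume that $\epsilon$ is below an absolute constant. We solve the configuration LP and scale so that $\mathrm{LP}=1$. Then $v^+\le1$ on fractional allocations.

**Proof Idea.** We move the LP solution to an integral point by a random walk. The perturbation can hide a loss of $O(\epsilon)$ in each step, so there can be only polylogarithmically many steps. Each coordinate must therefore move by almost its distance to the integers in every step.

Such steps have to be correlated. For example, all coordinates on a long alternating cycle must move together. Individual marginal values would reveal these cycles, but they are drowned out by the perturbation.

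Instead, we maintain a *model*: a network that guesses which exchanges are harmless. Lemma 2 turns any model into a large random step. If the step loses welfare, the prices at its endpoint penalize the exchanges responsible. Lemma 3 shows that one model is cheap against all these prices at once. Online learning then finds a good step.

### 4.1 Preprocessing

We first make the instance sparse and bound the relevant prices. The following lemma is proved in Appendix A.

**Lemma 1.** *For some $\delta=\Theta(\epsilon^7)$ with $1/\delta$ an integer, we can compute in polynomial time:*

- *a random partial allocation $R$;*
- *a set $E$ of pairs on the remaining items, with at most $1/\delta$ pairs per item;*
- *a full fractional allocation $y\in(\delta\mathbb Z)^E$ of these items;*
- *a vector $s\in\mathbb R^E_{>0}$ with $\|s\|_1\le\epsilon/\delta$.*

*Redefine $v(S)$ as $v(R\cup S)$ for $S\subseteq E$, and define $v^+$ and $u$ accordingly. Then $\mathbb E\,v^+(y)\ge1-O(\epsilon)$. Moreover, with probability at least $1-\epsilon$, both of the following hold.*

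*(a) $\sum_{e\in E}v(e\mid\emptyset)\le\epsilon/\delta$.*

*(b) Given any fractional allocation $x$ on $E$, we can compute in polynomial time prices $0\le q\le s$ with $\operatorname{gap}_x(q)=O(\epsilon)$.*

Until Section 4.4 we assume that (a) and (b) hold.

### 4.2 Exchange Networks

Fix a full fractional allocation $y\in(\delta\mathbb Z)^E$. Let $V$ be the set of pairs with $0<y_e<1$. For these pairs, let $w_e=\min(y_e,1-y_e)\ge\delta$.

Add a *ground* vertex $0$, with the conventions $1_0=0$ and $q_0=s_0=0$. Orient the complete graph on $V\cup\{0\}$, with the arcs at $0$ pointing to $0$, and call its arcs *exchanges*. A unit of flow on the exchange $ab$ represents the move $1_a-1_b$.

Capacities $c$ on the exchanges define a network, which also contains:

- a vertex for every item that occurs in $V$;
- a *special* arc of capacity $w_e$ from item $j$ to each pair $e=(i,j)\in V$;
- an arc of capacity $\delta^2$ between each item and $0$.

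Flows may be negative, and the capacity of a cut counts arcs in both directions.

**Definition 1.** A vector $c$ with entries in $[0,1]$ is a *model* if $c_{a0}\ge\delta$ for all $a\in V$, and no special arc has more than half the capacity of any cut containing it.

The models form a polytope $\mathcal C$, over which we can separate by minimum cut computations. The next observation gives a sufficient condition for membership. In particular, the all-ones vector is a model.

**Observation 1.** *Suppose that for every $T\subseteq V$, the exchanges with exactly one endpoint in $T$ have total capacity at least $\|y(T)\|_{\mathbb Z}$. Then the cut requirement of Definition 1 holds.*

*Proof.* Consider a cut whose side without $0$ consists of pairs $T$ and items $I$. Let $V_I$ be the pairs of $V$ whose item is in $I$. The special arcs in the cut are those of $T\triangle V_I$. Since $y$ is full, $y(V_I)$ is an integer, so $y(T)\equiv\sum_{e\in T\triangle V_I}\pm y_e \pmod 1$. Hence each $w_e$ in the cut is at most $\|y(T)\|_{\mathbb Z}$ plus the sum of the other $w_{e'}$ in the cut. ∎

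Every model supports a large random circulation. This is a statement purely about graphs, and it is proved in Appendix C.

**Lemma 2.** *Let $\eta>0$ be sufficiently small. Consider a network with capacities $c_a\in(0,1]$, in which every vertex other than $0$ has one arc to $0$, of capacity at least $\eta$. Some arcs not incident to $0$ are special. Assume that each vertex meets at most $1/\eta$ special arcs, and that no special arc has more than half the capacity of any cut containing it. Then semidefinite programming finds a centered Gaussian circulation $f$ such that:*

1. *$\operatorname{Var}f_a\le c_a^2$ for every arc $a$;*
2. *$\operatorname{Var}f_e\ge c_e^2/\Lambda$ for every special arc $e$, where $\Lambda=O(\log^8(1/\eta))$;*
3. *the covariance matrix of the flows on the arcs to $0$ has operator norm at most $\eta^{-9}$.*

We next describe the feedback from which models are learned. Let $g$ denote a standard Gaussian vector.

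**Definition 2.** A *test* consists of a measurable map $g\mapsto q(g)$ with $0\le q(g)\le s$, and a vector $\phi_{ab}$ of norm at most $1$ for each exchange, such that
$$\sum_{a\in V}\langle\phi_{a0},\xi\rangle^2\le\delta^{-20}|\xi|^2\quad\text{for all }\xi .$$
Its *loss vector* is given by $\ell_{ab}=\mathbb E\big[(q_b(g)-q_a(g))\langle\phi_{ab},g\rangle\big]$. Its *gap* is $\mathbb E\operatorname{gap}_y(q(g))$.

The following lemma, proved in Appendix B, is the only place where we use (F2).

**Lemma 3.** *There is $\Gamma=\Theta(\log^2(1/\epsilon))$ with the following property. For any finite list of tests, with average loss vector $\bar\ell$ and average gap $\beta$, some model $c$ satisfies $\langle c,\bar\ell\rangle\le\Gamma\beta+O(\epsilon)$.*

### 4.3 One Step of the Walk

We measure progress by the concave function $\psi(t)=\sqrt{t(1-t)}$.

**Lemma 4.** *Given a full fractional allocation $y\in(\delta\mathbb Z)^E$, we can compute in polynomial time a random full fractional allocation $y'\in(\delta\mathbb Z)^E$ such that*
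$$\mathbb E\,v^+(y')\ge v^+(y)-O(\epsilon),\qquad \mathbb E\,\psi(y'_e)\le\big(1-\Omega(\log^{-12}(1/\epsilon))\big)\,\psi(y_e)\quad\text{for all }e .$$

*Proof.* Put $\theta=1/\Gamma$.

**The step of a model.** Given a model $c$, apply Lemma 2 with $\eta=\delta^2$, omitting arcs of capacity zero. Write the circulation as $f_a=c_a\langle\phi_a,g\rangle$, with $\phi_a=0$ on omitted arcs. By properties 1 and 3, and since $c_{a0}\ge\delta$, these vectors satisfy the requirements of Definition 2.

Let $d^0_e$ be $\theta$ times the flow on the special arc of $e$. Conservation at the pair vertices gives
$$d^0=\theta\sum_{ab}c_{ab}\langle\phi_{ab},g\rangle(1_a-1_b).\tag{1}$$
We correct $d^0$ in two ways, separately for each item.

First, the item's coordinates sum to a Gaussian of standard deviation at most $\theta\delta^2$. We subtract this sum from the item's first pair in $V$. Each coordinate now has standard deviation at most $2\theta w_e$.

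Second, if any of the item's coordinates exceeds $w_e/2$ in absolute value, we set all of them to zero. This has probability at most $2\delta^{-1}e^{-1/(32\theta^2)}\le\delta^8$.

Call the result $d=d(c,g)$. It is odd in $g$, so it has mean zero, and $y+d$ is a full fractional allocation. By Cauchy–Schwarz, $\mathbb E(d_e-d_e^0)^2=O(\theta^2\delta^4)$. Since $w_e\ge\delta$, property 2 gives
$$|d_e|\le w_e/2,\qquad \mathbb E\,d_e^2\ge\theta^2w_e^2/(2\Lambda).\tag{2}$$

**The test of a model.** Let $q(g)$ be the prices that Lemma 1(b) returns for $x=y+d(c,g)$. Together with the $\phi_{ab}$, they form a test. Denote its loss vector by $\ell(c)$ and its gap by $\beta(c)$. Let
$$\Delta(c)=v^+(y)-\mathbb E\,v^+(y+d)$$
be the welfare lost by the step. Since $\operatorname{gap}_{y+d}(q)=O(\epsilon)$, we have
$$\operatorname{gap}_y(q)\le v^+(y+d)-v^+(y)-\langle q,d\rangle+O(\epsilon).$$
Replacing $d$ by $d^0$ in the inner product changes its expectation by $O(\delta^2\|s\|_1)=O(\epsilon)$. Taking expectations and using (1),
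$$\Delta(c)+\beta(c)\le\theta\langle c,\ell(c)\rangle+O(\epsilon).\tag{3}$$

**Learning.** Run online gradient descent [Zin03] on $\mathcal C$ for $I$ trials. In trial $t$, the learner plays a model $c^t$ and draws a fresh $g$. It receives the vector $\hat\ell^t$ with entries $(q_b(g)-q_a(g))\langle\phi_{ab},g\rangle$, which is an unbiased estimate of $\ell(c^t)$.

With step size $\zeta$, the regret against these estimates is at most $\operatorname{diam}(\mathcal C)^2/(2\zeta)+\frac\zeta2\sum_t|\hat\ell^t|^2$. The diameter and the second moments of the $\hat\ell^t$ are polynomially bounded. The errors $\hat\ell^t-\ell(c^t)$ are martingale differences, so their sum has expected norm at most $\sqrt I$ times a polynomial. Thus, for some $I=\operatorname{poly}(m,1/\epsilon)$,
$$\mathbb E\,\frac1I\sum_t\langle c^t,\ell(c^t)\rangle\ \le\ \mathbb E\min_{c\in\mathcal C}\frac1I\sum_t\langle c,\ell(c^t)\rangle+\epsilon\ \le\ \Gamma\,\mathbb E\,\frac1I\sum_t\beta(c^t)+O(\epsilon).$$
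The last inequality is Lemma 3, applied to the tests of the models that were played. Now average (3) over the trials. Since $\theta\Gamma=1$, the gap terms cancel, and we obtain $\mathbb E\frac1I\sum_t\Delta(c^t)=O(\epsilon)$.

**The move.** Choose $t$ uniformly, draw a fresh $g$, and move to $y+d(c^t,g)$. Then round each item's coordinates to adjacent multiples of $\delta$ by systematic sampling, which preserves their sum and their expectations. The result is $y'$. By (F1) and Lemma 1(a), this rounding loses at most $\epsilon$. This proves the first claim.

For the second claim, note that $\psi''=-1/(4\psi^3)\le-w_e^{-3/2}/8$ within distance $w_e/2$ of $y_e$. By (2), and since $\psi(y_e)\le\sqrt{w_e}$,
$$\mathbb E\,\psi(y_e+d_e)\le\psi(y_e)-\frac{\mathbb E\,d_e^2}{16\,w_e^{3/2}}\le\Big(1-\frac{\theta^2}{32\Lambda}\Big)\psi(y_e).$$
Here $\theta^2/\Lambda=\Omega(\log^{-12}(1/\epsilon))$. By concavity, the final rounding does not increase $\mathbb E\psi$. Coordinates outside $V$ do not move. ∎

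### 4.4 Proof of Theorem 1

Apply Lemma 1, and then apply Lemma 4 for $O(\log^{13}(1/\epsilon))$ rounds. Suppose that (a) and (b) hold. Then the final point $y$ satisfies $\mathbb E\min(y_e,1-y_e)\le\mathbb E\psi(y_e)\le\delta$ for every $e$. The expected loss in $v^+$ over all rounds is $O(\epsilon\log^{13}(1/\epsilon))$.

Give each item $j$ to player $i$ with probability $y_{ij}$. Let $z$ be the resulting integral point, and output it together with $R$. Since $\mathbb E|z_e-y_e|\le2\delta$, (F1) and (a) bound the loss of this last step by $2\epsilon$. The event that (a) or (b) fails costs at most another $\epsilon$. The theorem follows from $\tilde v\ge v$ and $\mathrm{OPT}\le\mathrm{LP}=1$. ∎

## 5 Conclusions and Open Questions

With demand queries, the tractability of gross substitutes is robust. Arbitrary relative errors of size $\epsilon$ cost only $\epsilon^{1-o(1)}$ of the welfare, however large the market. This does not rescue the classical algorithms, since our method differs substantially from them. Two questions stand out.

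- Can the polylogarithmic factor be removed? Our analysis pays for the perturbation once per step of the walk, and we do not know whether this is necessary.
- Can a comparable guarantee be achieved by a natural auction, or by a truthful mechanism?

# APPENDIX

## A Preprocessing: Proof of Lemma 1

**Sparsification.** Let $k=\lceil\epsilon^{-3}\rceil$ and $k'=\lceil(1+\epsilon)k\rceil$. Choose $1/\delta$ to be a multiple of $k'$ in $[\epsilon^{-7},2\epsilon^{-7}]$.

For each player, sample $k$ independent bundles from her distribution in the optimal LP solution. If an item appears in more than $k'$ sampled bundles, delete it from all of them. Conditioned on one bundle, the number of other bundles containing a given item has mean and variance at most $k$. By Chebyshev's inequality, each item of the bundle survives with probability at least $1-\epsilon$.

Give every resulting bundle weight $1/k'$, and give the unused fraction of each item to player 1. This defines a full fractional allocation $y$ whose entries are multiples of $1/k'$. By (F1), $\mathbb E\,v^+(y)\ge1-O(\epsilon)$.

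**The set $R$.** Reserve each item $j$ independently with probability $\epsilon$, and give a reserved item to player $i$ with probability $y_{ij}$. Let $R$ be the resulting set of pairs. Let $E$ be the support of $y$ on the unreserved items, and restrict $y$ to $E$. By (F1), this loses at most $\epsilon$ in expectation.

Let $R_{<j}$ be the part of $R$ on items preceding $j$. Each pair $e=(i,j)$ in the original support joins $R$ with probability at least $\epsilon/k'$, independently of $R_{<j}$. Therefore
$$1\ \ge\ \mathbb E\,v(R)\ \ge\ \frac\epsilon{k'}\sum_{e=(i,j)}\mathbb E\,v(e\mid R_{<j})\ \ge\ \frac\epsilon{k'}\,\mathbb E\sum_{e\in E}v(e\mid R).$$
So, with probability at least $1-\epsilon$, the numbers $\sigma_e=v(e\mid R)$ sum to at most $B=k'/\epsilon^2=O(\epsilon^{-5})$. This gives (a). We assume this event from now on.

**Prices.** Redefine $v$ and $\tilde v$ by adding $R$ to every set. Demand queries for the new $\tilde v$ are obtained by setting price zero on $R$ and a prohibitive price outside $R\cup E$.

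Since $\tilde v(S)\le(1+\epsilon)(v(\emptyset)+\sigma(S))$ and $v(\emptyset)\le1$, we have $\tilde u(2\sigma)\le v(\emptyset)+\epsilon$. Minimize the convex function $\tilde u$ over $\{s'\ge0:\|s'\|_1\le2B\}$ by the ellipsoid method. The minimizer satisfies
$$v(S)\le v(\emptyset)+s'(S)+\epsilon\quad\text{for all }S\subseteq E.\tag{4}$$
Set $s_e=2s'_e+1/|E|$. Then $\|s\|_1\le4B+1\le\epsilon/\delta$.

For (b), let $q$ minimize $\tilde u(q)+\langle q,x\rangle$ over $0\le q\le s$. By the minimax theorem, the minimum equals
$$\max_{z\in[0,1]^E}\ \tilde v^+(z)-\langle s,(z-x)_+\rangle.\tag{5}$$
Fix $z$, and draw $S$ from a distribution attaining $v^+(z)$. Thin it to a subset $S'$ with marginals $\min(z,x)$. Submodularity gives $v(S)\le v(S')+v(S\setminus S')-v(\emptyset)$. By (4), it follows that
$$v^+(z)\le v^+(x)+\langle s',(z-x)_+\rangle+\epsilon .$$
Since $\tilde v^+\le(1+\epsilon)v^+$ and $s\ge(1+\epsilon)s'$, the quantity (5) is at most $v^+(x)+3\epsilon$. Finally $u\le\tilde u$, so $\operatorname{gap}_x(q)\le3\epsilon$. ∎

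## B Cheap Models: Proof of Lemma 3

We combine the tests into one random price vector, and consider the demand at these prices. The capacity of an exchange will be the rate at which demand changes along that exchange as the randomness varies.

### B.1 The Demand Polytope

By LP duality, there are prices $q^*$ such that $\operatorname{gap}_y(q^*)=0$ and $y$ lies in the convex hull of the sets demanded at $q^*$. Let $P$ be the face of this hull that has $y$ in its relative interior. The coordinates outside $V$ are constant on $P$, and we ignore them. Define
$$h(\pi)=\max_{z\in P}\langle\pi,z-y\rangle .$$
This function is sublinear, and $0\le h(\pi)\le\|\pi\|_1$. Every vertex $z$ of $P$ satisfies $u(q)\ge u(q^*)+\langle q^*-q,z\rangle$. Hence
$$h(q^*-q)\le\operatorname{gap}_y(q).\tag{6}$$

Let $\bar h$ be the convolution of $h$ with an isotropic Gaussian of sufficiently small variance. The function $h$ is piecewise linear, and across each wall of the normal fan of $P$ its gradient jumps by an edge vector of $P$. By (F2), therefore,
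$$\nabla^2\bar h=\sum_{ab}H_{ab}\,(1_a-1_b)(1_a-1_b)^\top,\qquad H_{ab}\ge0.\tag{7}$$

### B.2 Random Prices

Write $\lambda_{ab}=|\bar\ell_{ab}|$ and $S_{ab}=\max(s_a,s_b)$. For $t\in[\frac14,\frac12]$, smooth the price map of each test by setting $q^t(x)=\mathbb E\,q(x+\sqrt{1-t}\,g')$, where $g'$ is a standard Gaussian.

A *sample* consists of a uniformly random test and a standard Gaussian $g$. It determines the prices $Q=q^t(\sqrt t\,g)$ and the gradients $\xi_a=\nabla q_a^t(\sqrt t\,g)$, with $\xi_0=0$. Gaussian integration by parts gives $|\xi_a|\le s_a$ and $\mathbb E_g\xi_a=\mathbb E_g[q_a(g)g]$. Thus
$$\mathbb E|\xi_a-\xi_b|\ge\lambda_{ab},\qquad\mathbb E|\langle\xi_a,\phi_{a0}\rangle|\ge\lambda_{a0}.\tag{8}$$

Let $k=C\log(1/\delta)$ for a large constant $C$, and let $N=\lceil4k/\delta\rceil$. Take two groups of $N$ independent samples, and give the $l$-th sample of each group the weight $k/l$. Index all $2N$ samples by $l$, and call their weights $W_l$. With further independent standard Gaussians $G_a$, put
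$$F=-\sum_lW_lQ^l+\delta\,(s_aG_a)_{a\in V},\qquad D_{ab}^2=\sum_lW_l^2\,|\xi_a^l-\xi_b^l|^2 .$$

Let $\omega$ be the list of the $2N$ tests drawn, and define
$$\Phi_\omega(p,t)=\mathbb E[\bar h(p+F)\mid\omega],\qquad\Psi(t)=\mathbb E_\omega\min_p\Phi_\omega(p,t).$$
The minimum is attained, because $y$ is in the relative interior of $P$. For a Brownian motion $B_t$, the process $q^t(B_t)$ is a martingale. So Itô's formula and (7) give
$$\partial_t\Phi_\omega(p,t)=\frac12\sum_{ab}\mathbb E\big[H_{ab}(p+F)\,D_{ab}^2\mid\omega\big]\ \ge0 .$$
Thus $\Psi$ is nonnegative and nondecreasing. Taking $p=\sum_lW_lq^*$, and using sublinearity, Jensen's inequality and (6), we get
$$\Psi(\tfrac12)\le\beta\sum_lW_l+2\delta\|s\|_1 .$$

The finitely many monotone functions $\min_p\Phi_\omega(p,\cdot)$ are differentiable almost everywhere. Fix a $t$ at which they are all differentiable and $\Psi'(t)\le4\Psi(\frac12)$. Fix minimizers $p=p(\omega)$ for this $t$. The derivative of each minimum equals $\partial_t\Phi_\omega$ at its minimizer. From now on, evaluate $H_{ab}$ at $p+F$. Since $\sum_lW_l=O(\log^2(1/\epsilon))$, we have
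$$\sum_{ab}\mathbb E[H_{ab}D_{ab}^2]\le O(\log^2(1/\epsilon))\,\beta+O(\epsilon).\tag{9}$$

We need one more bound. The derivative $\partial_a\bar h$ is monotone in coordinate $a$, with range of length at most $1$. Integrating $\partial_a^2\bar h=\sum_bH_{ab}$ against the density of $\delta s_aG_a$ gives
$$\sum_b\mathbb E[H_{ab}\mid\text{samples}]\le\frac1{\delta s_a}\quad\text{for all }a\in V.\tag{10}$$
In particular, $\mathbb E[H_{ab}\mid\text{samples}]\le1/(\delta S_{ab})$, and $\sum_{ab}S_{ab}^2\,\mathbb EH_{ab}\le\|s\|_1/\delta$.

### B.3 The Model

Define
$$c'_{ab}=2\,\mathbb E\big[H_{ab}\,(D_{ab}+2\delta S_{ab})\big].$$
For a nonempty $T\subseteq V$, let $X=\langle1_T,\,y+\nabla\bar h(p+F)\rangle$. The optimality of $p$ gives $\mathbb E[X\mid\omega]=y(T)$.

Given $\omega$, the variable $X$ is a smooth function of independent standard Gaussians. By (7), its gradient has norm at most $\sum H_{ab}(D_{ab}+2\delta S_{ab})$, where the sum is over exchanges with exactly one endpoint in $T$. We apply the Gaussian inequality $\mathbb E|X-\mathbb EX|\le\sqrt{\pi/2}\,\mathbb E|\nabla X|$ [Pis86], conditionally on $\omega$. It shows that these exchanges have total $c'$-capacity at least $\mathbb E|X-y(T)|$.

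The vector $y+\nabla h$ is a vertex of $P$, and hence integral, outside finitely many hyperplanes. Also, $F$ has an independent nondegenerate Gaussian summand. So if the smoothing variance of $\bar h$ is small enough, then $\mathbb E\|X\|_{\mathbb Z}\le\delta$, uniformly in $p$, $t$ and $T$. The capacity above is therefore at least $\|y(T)\|_{\mathbb Z}-\delta$.

Modify $c'$ in three steps:

1. If $a,b\in V$ and $\lambda_{ab}>\lambda_{a0}+\lambda_{b0}$, remove the capacity of $ab$ and add it to both $a0$ and $b0$.
2. Add $\delta$ to every exchange $a0$.
3. Cap all capacities at $1$.

By Observation 1, the result $c$ is a model. Put $\gamma_{ab}=\min(\lambda_{ab},\lambda_{a0}+\lambda_{b0})$, where $\lambda_{00}=0$. Since $\lambda_{a0}\le s_a$,
$$\langle c,\bar\ell\rangle\le\sum_{ab}c'_{ab}\gamma_{ab}+\delta\|s\|_1.\tag{11}$$

### B.4 Its Cost

Call an exchange *relevant* if $\gamma_{ab}>\delta S_{ab}$. Let $\mathcal B_{ab}$ be the event that it is relevant and $D_{ab}<\gamma_{ab}/4$. Outside this event, $\gamma_{ab}\le4D_{ab}+\delta S_{ab}$. In all cases, $\gamma_{ab}\le2S_{ab}$. Hence
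$$\gamma_{ab}(D_{ab}+2\delta S_{ab})\le8D_{ab}^2+32\delta^2S_{ab}^2+2S_{ab}^2\,1_{\mathcal B_{ab}} .$$
By (9), (10) and (11), it now suffices to prove
$$\sum_{ab}S_{ab}^2\,\mathbb E[H_{ab}1_{\mathcal B_{ab}}]\le\delta\|s\|_1.\tag{12}$$

We use an elementary fact. Let $X_1,\dots,X_N\in[0,2S]$ be i.i.d. with mean at least $\lambda\ge\delta S/2$. Then
$$\Pr\big[(k/l)X_l<\lambda\text{ for all }l\big]\le\exp\Big(-\sum_{l\le N}\Pr[X_1\ge l\lambda/k]\Big)=e^{-\mathbb E\lfloor kX_1/\lambda\rfloor}\le e^{1-k}.\tag{13}$$
By (8) and (13), $\Pr[\mathcal B_{ab}]\le e^{1-k}$. This alone is not enough, since a vertex has unboundedly many exchanges. The norm condition in Definition 2 supplies the rest.

Name the endpoints of each relevant exchange so that $\lambda_{a0}\ge\lambda_{b0}$. Then
$$s_a\ \ge\ \lambda_{a0}\ \ge\ \gamma_{ab}/2\ \ge\ \delta S_{ab}/2 .$$
Call sample $l$ a *witness* for $a$ if $W_l|\langle\xi_a^l,\phi^l_{a0}\rangle|\ge\lambda_{a0}$. Let $\mathcal F_a$ be the event that one of the two groups has no witness for $a$. By (8) and (13), $\Pr[\mathcal F_a]\le2e^{1-k}$. By (10) and $S_{ab}\le2s_a/\delta$, the events $\mathcal F_a$ contribute at most $8e^{1-k}\delta^{-3}\|s\|_1$ to (12).

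On $\mathcal B_{ab}\setminus\mathcal F_a$ we have $D_{ab}<\lambda_{a0}/2$. Hence the witness in each group satisfies
$$|\langle\xi_b,\phi_{a0}\rangle|\ \ge\ \frac{\lambda_{a0}}{2k}\ \ge\ \frac{\delta S_{ab}}{4k}.$$
Let $p_{ab}$ be the probability that a single sample satisfies $|\langle\xi_b,\phi_{a0}\rangle|\ge\delta S_{ab}/(4k)$. The groups are independent, so
$$\Pr[\mathcal B_{ab}\setminus\mathcal F_a]\le\min\{e^{1-k},(Np_{ab})^2\}\le e^{(1-k)/2}Np_{ab}.$$
We have $p_{a0}=0$. For $b\in V$, Markov's inequality and Definition 2 give
$$\sum_ap_{ab}S_{ab}\le\frac{16k^2}{\delta^2s_b}\,\mathbb E\sum_a\langle\xi_b,\phi_{a0}\rangle^2\le16k^2\delta^{-22}s_b .$$
By (10), these events contribute at most $16k^2Ne^{(1-k)/2}\delta^{-23}\|s\|_1$ to (12). For $C$ large enough, the two contributions sum to at most $\delta\|s\|_1$. ∎

## C Large Circulations: Proof of Lemma 2

This appendix has its own notation. The symbol $\tilde O$ hides powers of $\log(1/\eta)$. Vectors on vertices vanish at $0$. For an arc $a$ with ends $a^+,a^-$, write $b_a=1_{a^+}-1_{a^-}$ and $\nabla_a\pi=\langle b_a,\pi\rangle$. We write $a\sim U$ if $a$ has an end in $U$.

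We suppose that the semidefinite program has a small value. From a dual solution, we build potentials that drop across one special arc and vary too little elsewhere. This will contradict the cut hypothesis.

### C.1 The Dual

Let $K=\eta^{-9}$. Over covariance matrices on the space of circulations that satisfy properties 1 and 3, maximize $\min_e\operatorname{Var}f_e/c_e^2$, where $e$ ranges over special arcs. This program is strictly feasible.

By duality, it suffices to prove the following. Let $r\ge0$ be weights on all arcs, let $\omega\ge0$ be weights on the special arcs with $\sum_e\omega_ec_e^2=1$, and let $A\succeq0$. Suppose that
$$\sum_e\omega_ef_e^2\le\sum_ar_af_a^2+f_0^\top Af_0\quad\text{for every circulation }f,\tag{14}$$
where $f_0$ is the vector of flows on the arcs to $0$. Then $\rho=\sum_ar_ac_a^2+K\operatorname{tr}A$ is $\Omega(\log^{-8}(1/\eta))$.

We may assume that $\rho\le1/8$ and, by an arbitrarily small perturbation, that $r>0$. Add $KA_{xx}$ to each $r_{x0}$. This preserves (14), and afterwards $\sum_ar_ac_a^2\le\rho$. For $x\ne0$, let
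$$\mu(x)=\sum_{a\ni x}(r_a+\omega_a)c_a^2,\qquad M=\operatorname{diag}(\mu),$$
with $\omega_a=0$ on nonspecial arcs. Then $\sum_x\mu(x)\le4$.

Let $J$ consist of the special arcs with
$$\omega_e\ge2r_e\quad\text{and}\quad\omega_ec_e^2\ge\tfrac\eta{16}\big(\mu(e^+)+\mu(e^-)\big).$$
The other special arcs contribute at most $2\rho+\frac14\le\frac12$ to $\sum_e\omega_ec_e^2$. Halve $\omega$ on $J$, keeping $\mu$ unchanged, and put $m_e=\sqrt{\omega_e}\,c_e$. Then $\frac14\le\sum_{e\in J}m_e^2\le\frac12$, and $\omega_e\ge\eta\mu(e^\pm)/32$ on $J$. Moreover, (14) gives, for every circulation,
$$\sum_{e\in J}\omega_ef_e^2\le\sum_{a\notin J}r_af_a^2+f_0^\top Af_0.\tag{15}$$

### C.2 Electrical Potentials

For $\lambda\in(0,1]$, give the arcs the resistances $R_a=r_a$ for $a\notin J$ and $R_e=\lambda\omega_e$ for $e\in J$. Define
$$u_a=\sqrt{R_a}\,c_a,\qquad L=\sum_a\frac{b_ab_a^\top}{R_a},\qquad G=L^{-1},\qquad\Pi_{aa'}=\frac{b_a^\top Gb_{a'}}{\sqrt{R_aR_{a'}}}.$$
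The matrix $\Pi$ is an orthogonal projection, and $I-\Pi$ projects onto the vectors $R^{1/2}f$ with $f$ a circulation. Note that $\sum_{a\sim U}u_a^2\le\mu(U)$.

The matrix $G$ is entrywise nonnegative, and $\sum_{x'}G_{xx'}/r_{x'0}=1$ for every $x$. Since $1/r_{x0}\ge\eta^2/\mu(x)$, we have
$$\sum_{x'}\frac{G_{xx'}}{\mu(x')}\le\eta^{-2},\qquad L\succeq\eta^2M^{-1},\qquad\mathbf 1^\top G\mathbf 1\le4\eta^{-2}.\tag{16}$$

Let $Y_\lambda$ be the $J\times J$ block of $I-\Pi$. For $e\in J$, let $\pi^e_\lambda=Gb_e/R_e$. We extrapolate these objects to $\lambda=0$. Put $k=\lceil5\log_2(1/\eta)\rceil$ and $\lambda_j=j^2/k^2$ for $1\le j\le k$. The Lagrange coefficients for evaluation at $0$ are
$$\alpha_j=\prod_{i\ne j}\frac{i^2}{i^2-j^2}=\frac{2(-1)^{j-1}\,k!^2}{(k-j)!\,(k+j)!}.$$
They satisfy $\sum_j\alpha_j=1$, $|\alpha_j|\le2$ and $\sum_j|\alpha_j|/\lambda_j\le4k^2$. Define
$$\pi^e=\sum_j\alpha_j\pi^e_{\lambda_j},\qquad Z=\sum_j\alpha_jY_{\lambda_j},\qquad U_e=\{x:|\pi^e(x)|>1/8\}.$$

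Each vertex meets at most $1/\eta$ arcs of $J$, and $R_e\ge\lambda\eta\mu(e^\pm)/32$. So (16) gives $\sum_{e\in J}|\pi^e_\lambda(x)|\le32/(\lambda\eta^4)$. Thus every vertex lies in $\tilde O(\eta^{-4})$ of the sets $U_e$, and
$$\sum_{e\in J}\mu(U_e)=\tilde O(\eta^{-4}).\tag{17}$$

We now use the cut hypothesis. Integrating it over the level sets of a potential $\pi$ gives $c_e|\nabla_e\pi|\le\sum_{a\ne e}c_a|\nabla_a\pi|$. Apply this to the potential obtained by moving each value of $\pi^e$ toward zero by $1/8$, stopping at zero. This operation increases no difference, it reduces the difference across $e$ by at most $1/4$, and its result vanishes outside $U_e$.

For $e'\in J$, we have $\nabla_{e'}\pi^e=\sqrt{\omega_{e'}/\omega_e}\,(I-Z)_{e'e}$. For any arc $a$, we have $\nabla_a\pi^e_\lambda=\sqrt{R_a/R_e}\,\Pi_{ae}$. Multiplying the cut inequality by $\omega_ec_e$ and summing over $e\in J$ yields
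$$\frac3{16}\ \le\ \sum_{e\in J}m_e\Big(m_e|Z_{ee}|+\sum_{e'\in J,\,e'\sim U_e}m_{e'}|Z_{e'e}|\Big)+\sum_j\frac{|\alpha_j|}{\lambda_j}\,\mathcal T_{\lambda_j},\tag{18}$$
where
$$\mathcal T_\lambda=\sum_{e\in J}\ \sum_{a\notin J,\,a\sim U_e}u_eu_a|\Pi_{ae}| .$$

We will show that the first sum in (18) is $\tilde O(\eta)$, and that $\mathcal T_\lambda\le O(\log^2(1/\eta))\sqrt\rho+\tilde O(\eta)$. Then (18) becomes
$$\tfrac3{16}\le O(\log^4(1/\eta))\sqrt\rho+\tilde O(\eta),$$
which proves the lemma.

### C.3 The First Sum

Choose coordinates on the space of circulations. Let $\mathcal Q$ be the matrix of the form $\sum_{a\notin J}r_af_a^2$, and let $\mathcal Q_A$ be that of the right side of (15). Both are positive definite, since by (15) no nonzero circulation is supported on $J$. Let $\mathcal W$ be the map $f\mapsto(\sqrt{\omega_e}f_e)_{e\in J}$. Then
$$Y_\lambda=\lambda\mathcal W(\mathcal Q+\lambda\mathcal W^\top\mathcal W)^{-1}\mathcal W^\top .$$
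Define $Y^A_\lambda$ by the same formula with $\mathcal Q_A$ in place of $\mathcal Q$. Then $0\preceq Y_\lambda^A\preceq Y_\lambda\preceq I$. Also $Y_\lambda^A=\lambda X(I+\lambda X)^{-1}$, where $X=\mathcal W\mathcal Q_A^{-1}\mathcal W^\top$. By (15), $0\preceq X\preceq I$.

For a scalar $x>0$, let $p$ be the polynomial of degree less than $k$ that interpolates $1/(1+\lambda x)$ at the nodes $\lambda_j$. The polynomial $1-(1+\lambda x)p(\lambda)$ vanishes at the nodes and equals $1$ at $\lambda=-1/x$. Evaluating it at $0$ gives
$$\sum_j\alpha_j\frac{\lambda_jx}{1+\lambda_jx}=\prod_j\frac{\lambda_jx}{1+\lambda_jx}.$$
For $x\le1$, each factor is at most $1/2$. Hence $\sum_j\alpha_jY^A_{\lambda_j}$ has operator norm at most $2^{-k}\le\eta^5$.

It remains to compare $Y_\lambda$ with $Y_\lambda^A$. We have
$$(Y_\lambda)_{ee}=\max_f\Big(2\sqrt{R_e}f_e-\sum_aR_af_a^2\Big),$$
where $f$ ranges over circulations. The same formula gives $(Y^A_\lambda)_{ee}$ if we also subtract $f_0^\top Af_0$.

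Up to signs, the first maximizer has $f_{x0}=\varphi_x/\sqrt{R_e}$, where $\varphi_x=(Gb_e)(x)/r_{x0}$. Here $\|\varphi\|_1\le2$. By Cauchy–Schwarz and $A_{xx}\le r_{x0}/K$,
$$(Y_\lambda-Y^A_\lambda)_{ee}\le\frac1{R_e}\Big(\sum_x|\varphi_x|\sqrt{A_{xx}}\Big)^2\le\frac2{KR_e}\sum_x\big(G_{xe^+}+G_{xe^-}\big).$$
Since $0\preceq Y_\lambda-Y_\lambda^A\preceq I$, the squared norm of each of its columns is at most the corresponding diagonal entry. Using $m_e^2/R_e\le1/\lambda$ and (16), we get
$$\sum_{e\in J}m_e^2\,|(Y_\lambda-Y^A_\lambda)1_e|^2\le\frac8{K\lambda\eta^3}.$$
Altogether, $\big(\sum_em_e^2|Z1_e|^2\big)^{1/2}=\tilde O(\eta^3)$.

The first sum in (18) is at most $\sum_em_e|Z1_e|\,\big(m_e+\sqrt{\mu(U_e)}\big)$. By Cauchy–Schwarz and (17), this is $\tilde O(\eta)$.

### C.4 Localization

Fix $\lambda$. For $t>0$ and a vertex $x\ne0$, define
$$G_t=(L+tM^{-1})^{-1},\qquad p_{t,x}=\frac{t\,G_t1_x}{\mu(x)},\qquad\psi_{t,x}(a)=\sqrt{\frac{\mu(x)}{tR_a}}\;\nabla_ap_{t,x}.$$
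We have $p_{t,x}\ge0$ and $\sum_xp_{t,x}\le\mathbf 1$. Since $G=\int_0^\infty G_tM^{-1}G_t\,dt$,
$$\Pi=\int_0^\infty\sum_x\psi_{t,x}\psi_{t,x}^\top\,\frac{dt}t.\tag{19}$$

Let $\hat p_{t,x}(a)$ be the larger value of $p_{t,x}$ on the two ends of $a$. Thus $\sum_x\hat p_{t,x}(a)\le2$. Put
$$\tau=\eta^9,\qquad\tau'=\eta^{24},\qquad\ell=\ln(1+1/\tau').$$
For an increasing function $\chi$ with $\chi(0)=0$, the equation defining $p=p_{t,x}$ implies $\langle Lp,\chi(p)\rangle\le t\chi(1)/\mu(x)$. Taking $\chi(z)=z$ and $\chi(z)=\ln(1+z/\tau')$ gives, respectively,
$$\sum_a\psi_{t,x}(a)^2\le1,\qquad\sum_a\frac{\psi_{t,x}(a)^2}{\hat p_{t,x}(a)+\tau'}\le\ell.\tag{20}$$

Call the index $(t,x)$ *main* for $e\in J$ if $\tau\le t\le1/\tau$ and $\hat p_{t,x}(e)\ge\tau$. We split column $e$ of (19) into its main indices and the others.

**The other indices.** Let $\varepsilon_e$ be the integral of $\psi_{t,x}(e)^2$ over the indices that are not main for $e$, with respect to the measure in (19). Since $\Pi\preceq I$, Cauchy–Schwarz shows that this part of column $e$ has squared norm at most $\varepsilon_e$. We bound $\sum_eu_e^2\varepsilon_e$ in three ranges.

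- For $t<\tau$, (16) gives $G_tM^{-1}G_t\preceq\eta^{-2}G$. The contribution is at most $\tau\eta^{-2}$.
- For $t>1/\tau$, the integral of $G_tM^{-1}G_t$ is $G_{1/\tau}\preceq\tau M$. The contribution is at most $\tau\sum_e(\mu(e^+)+\mu(e^-))\le4\tau/\eta$.
- For the remaining $t$, the condition $\hat p_{t,x}(e)<\tau$ implies $u_e^2\psi_{t,x}(e)^2\le\tau\,(G_t(x,e^+)+G_t(x,e^-))$. By (16), the sum over $x$ and $e$ is at most $4\tau\eta^{-3}$. The range of $t$ has measure $2\ln(1/\tau)$.

Hence $\sum_eu_e^2\varepsilon_e=\tilde O(\eta^6)$. By (17), these indices contribute at most $\sum_eu_e\sqrt{\varepsilon_e\,\mu(U_e)}=\tilde O(\eta)$ to $\mathcal T_\lambda$.

**The main indices.** Fix $t\in[\tau,1/\tau]$, and put
$$\beta_x=\sum_{a\notin J}u_a^2\,\hat p_{t,x}(a),\qquad\gamma_x=\sum_{e\in J}u_e^2\,\hat p_{t,x}(e).$$
Then $\sum_x\beta_x\le2\rho$ and $\sum_x\gamma_x\le1$. By Cauchy–Schwarz and (20),
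$$\sum_{a\notin J,\,a\sim U_e}u_a|\psi_{t,x}(a)|\le\sqrt{\ell\beta_x}+\sqrt{\ell\tau'\mu(U_e)},\qquad\sum_{e:\,(t,x)\text{ main for }e}u_e|\psi_{t,x}(e)|\le\sqrt{2\ell\gamma_x}.$$
For each $e$, at most $2/\tau$ vertices $x$ give a main index, and each of them has $|\psi_{t,x}(e)|\le1$. So the contribution of this $t$ to $\mathcal T_\lambda$ is at most
$$\sum_x\sqrt{2\ell\gamma_x}\sqrt{\ell\beta_x}+\frac2\tau\sum_{e\in J}u_e\sqrt{\ell\tau'\mu(U_e)}\ \le\ 2\ell\sqrt\rho+\tilde O(\eta),$$
where we used (17) once more. Integrating with respect to $dt/t$ over $[\tau,1/\tau]$ gives
$$\mathcal T_\lambda\le O(\log^2(1/\eta))\sqrt\rho+\tilde O(\eta),$$
as required. ∎
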